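\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\lc}{\lfloor}
\newcommand{\rc}{\rfloor}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gs}{Gr\"obner-Shirshov}

\begin{document}

\title[Exact criteria for Gr\"obner-Shirshov operator identities]
{Exact criteria for Gr\"obner-Shirshov operator identities and the
undecidability of Rota's Classification Problem}
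\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Guo gave a sufficient condition for a multilinear operator identity to be \gs. We replace it by a necessary and sufficient condition, which applies to systems of identities, allows all overlaps of leading monomials, and is a finite computation once a compatible monomial order is known. We then remove the order from the hypotheses and characterize the \gs{} systems by a sequence of finite tests. No algorithm can replace this sequence: the \gs{} property is $\Pi^0_1$-complete, already for single multilinear identities that are convergent. Some convergent identities are not equivalent to any finite \gs{} system. Finally, convergence of finite systems is $\Sigma^1_1$-complete. This determines the complexity of both formulations of Rota's Classification Problem given by Gao and Guo.
\end{abstract}

\subjclass[2020]{16S15, 16W99, 16Z10, 68Q42, 03D35}
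\keywords{Rota's Classification Problem, operator identities, Gr\"obner-Shirshov bases, rewriting systems, monomial orders, undecidability}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Rota~\cite{Ro} asked which algebraic identities a linear operator on an associative algebra can satisfy. Typical examples are
\begin{align*}
\text{Differential operator}\qquad & d(xy)=d(x)y+xd(y),\\
\text{Rota-Baxter operator}\qquad & P(x)P(y)=P(xP(y)+P(x)y+\lambda xy).
\end{align*}
Gao and Guo~\cite{GG} regard such an identity as an element of a free operated algebra, called an operated polynomial identity (OPI). They single out two classes of systems of OPIs. A system is {\bf convergent} if its instances can be oriented so as to give a convergent rewriting system. It is {\bf \gs} if its instances form a \gs{} basis for some monomial order. Their two versions of {\bf Rota's Classification Problem} ask for a determination of these classes~\cite[Problems~2.13 and~2.26]{GG}.

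\subsection{Earlier criteria}
Identities of differential type and of Rota-Baxter type were treated in~\cite{GSZ,GGSZ}. In~\cite[Theorem~3.16]{GG} it is shown that every \gs{} system is convergent. The main theorem of that paper~\cite[Theorem~4.1]{GG} concerns one multilinear OPI whose lower terms are in normal form. It says that the OPI is \gs{} if, over every set of generators, there is a monomial order such that
\begin{itemize}
\item[(G1)] whenever $ab$ and $bc$ are leading monomials of instances, the two rewritings of $abc$ are joinable;
\item[(G2)] a leading monomial lies properly inside another only within one of the substituted words.
\end{itemize}
Condition (G1) involves infinitely many substitutions, condition (G2) is not necessary, and the order has to be supplied.

Further identities have since been studied by \gs{} methods~\cite{WZG,GTZZ}; see~\cite{GGZ} for a survey. The closest general result is the critical branching lemma of Liu and Malbos~\cite{LM}, which extends~\cite{GHM} to operated algebras. It needs termination rather than a monomial order. When applied to an OPI, it ranges over the overlaps of all instances. Liu and Malbos also observe that a convergent presentation need not admit a compatible monomial order. That observation concerns one fixed orientation, while the \gs{} property allows every orientation that comes from an order.

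\subsection{Exact criteria and their limits}
In Section~\ref{sec:finite} we show that a system of multilinear OPIs with marked leading monomials is \gs{} for a compatible order precisely when its \emph{generic ambiguities} are joinable (Theorem~\ref{thm:main}). A finite system has finitely many of these. Condition (G2) and the normal form hypothesis disappear. The proof follows Bergman's diamond lemma~\cite{Ber}. The use of most general overlaps is the idea behind critical pairs modulo equations~\cite{PS} and Gr\"obner bases for operads~\cite{DK}.

In Section~\ref{sec:local} we give a necessary and sufficient condition in which no order and no leading monomials are prescribed (Theorem~\ref{thm:local}). It is an infinite sequence of finite tests.

One would most like to have a single finite test. In Section~\ref{sec:undec} we prove that there is none, even for one multilinear OPI that is convergent and has no critical overlaps (Theorem~\ref{thm:undec} and Corollary~\ref{co:undec}). In particular the converse of~\cite[Theorem~3.16(b)]{GG} fails, and it still fails if the OPI may be replaced by any equivalent finite system. For ordinary term rewriting, the existence of a total order compatible with given rules was proved undecidable by Zantema~\cite{Za}, and for one rule in~\cite{GMOZ}. We borrow from~\cite{Za} the idea of conserving a size and breaking ties along a computation. Our setting has only an associative product and one operator, and the orientation is not part of the data.

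In Section~\ref{sec:conv} we show that convergence is much harder than the \gs{} property: it is $\Sigma^1_1$-complete (Theorem~\ref{thm:conv}).

Our lower bounds use the unit, as the framework of~\cite{GG} allows, and identities in many variables. We make no claim about nonunitary algebras or about bilinear identities.

\smallskip\noindent
{\bf Notations.} The base field $\bfk$ is arbitrary, and algebras are associative and unitary. When we assert an algorithm or an upper bound on complexity, $\bfk$ is assumed computable. A property is $\Pi^0_1$ if its negation is recursively enumerable. It is $\Sigma^1_1$ if it asserts the existence of a set of integers satisfying an arithmetical condition. Completeness refers to computable many-one reductions~\cite{Rog}.

\section{Operator identities, rewriting systems and \gs{} bases}
\label{sec:back}

This section collects the notions that we need from~\cite{GG}.

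The free operated monoid $\M(Z)$ on a set $Z$ consists of the strings on $Z\cup\{\lc,\rc\}$ with balanced brackets, called {\bf words}. The {\bf length} of a word is its number of symbols. Every word is uniquely a product of {\bf primes}, that is, of elements of $Z\cup\lc\M(Z)\rc$. We put
\[
e:=\lc 1\rc\in\M(\emptyset).
\]
A {\bf context} $q$ is a word with exactly one occurrence of an extra letter $\star$. Substituting $u$ for $\star$ gives $q|_u$, of which $u$ is a {\bf subword}. The notation extends linearly in $u$.

An {\bf OPI} is an element $\phi(x_1,\dots,x_k)$ of $\bfk\M(X)$, where $X$ is an infinite set of variables. It is {\bf multilinear} (resp.\ {\bf regular}) if each $x_i$ occurs exactly once (resp.\ at least once) in each of its monomials. For a system $\Phi$ of OPIs, let $S_\Phi(Z)$ be the set of nonzero instances $\phi(\fu)$ with $\phi\in\Phi$ and $\fu\in\M(Z)^k$. The operated ideal $\Id(S_\Phi(Z))$ is spanned by
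\[
T_\Phi(Z):=\{\,q|_s\mid s\in S_\Phi(Z),\ q\text{ a context}\,\}.
\]
For multilinear $\Phi$, the quotient by this ideal is the free $\Phi$-algebra on $Z$. Two systems are {\bf equivalent} if they give the same ideal for every $Z$.

An {\bf orientation} selects a monomial $\tilde s$ of each $s\in S_\Phi(Z)$. Scaling $s$ to the form $\tilde s-R(s)$ gives the rules $q|_{\tilde s}\to q|_{R(s)}$. A rewriting step applies a rule to one monomial of a linear combination, with its whole coefficient. Two elements are {\bf joinable} if they rewrite to a common element. The system $\Phi$ is {\bf convergent} if, for every $Z$, some orientation gives a convergent (terminating and confluent) rewriting system. We use two standard facts. Rewriting terminates if every rule replaces a word by words that are smaller in a well-founded partial order, by the multiset ordering~\cite{BN}. A terminating system is confluent if no nonzero combination of irreducible words lies in the ideal, since two normal forms of one element are congruent modulo the ideal.

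A {\bf monomial order} is a well-order on $\M(Z)$ for which $u<v$ implies $q|_u<q|_v$. It satisfies $1\leq u<\lc u\rc$. An example is the length-lexicographic order on strings. We write $\overline f$ for the leading monomial of $f$. By the Composition-Diamond Lemma~\cite{BCQ} and~\cite[Theorem~3.15]{GG}, the following are equivalent for a given monomial order:
\begin{itemize}
\item $S_\Phi(Z)$ is a \gs{} basis;
\item for every nonzero $f\in\Id(S_\Phi(Z))$ there is $g\in T_\Phi(Z)$ with $\overline f=\overline g$;
\item the orientation $\tilde s=\overline s$ gives a convergent rewriting system.
\end{itemize}
In this case $\Phi$ is {\bf \gs{} on $Z$} for the order. The system $\Phi$ is {\bf \gs} if such an order exists for every $Z$.

\section{A finite criterion for \gs{} OPIs}
\label{sec:finite}

In this section $\Phi$ is a system of multilinear OPIs. We first define its generic ambiguities, then state the criterion with an example, and then prove it.

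\subsection{Markings and ambiguities}
Substituting $1$ for a variable can change the leading monomial, as it does for the Leibniz rule. So let $\Phi^\flat$ be the set of nonzero OPIs obtained from members of $\Phi$ by setting some variables, possibly none or all, equal to $1$. Call a tuple of words, or a substitution, {\bf proper} if none of its entries is $1$. Then $S_\Phi(Z)$ is the set of nonzero $\psi(\fu)$ with $\psi\in\Phi^\flat$ and $\fu$ proper. If $\Phi^\flat$ contains a scalar, then every word is reducible and $\Phi$ is trivially \gs. We exclude this case.

\begin{defn}
A {\bf marking} of $\Phi$ is a choice of a monomial $l_\psi\neq1$ in each $\psi\in\Phi^\flat$. We scale $\psi$ so that $\psi=l_\psi-R_\psi$. Let $\succ$ be the transitive relation on $\M(Z)$ generated by
\[
q|_{l_\psi(\fu)}\succ q|_{m(\fu)}\qquad(m\text{ a monomial of }R_\psi,\ \fu\text{ proper},\ q\text{ a context}).
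\]
The marking is {\bf Noetherian} if $\succ$ has no infinite descending chain in $\M(\emptyset)$. A monomial order is {\bf compatible} with the marking if it extends $\succ$.
\end{defn}

Contexts and proper substitutions preserve $\succ$. Sending every generator to $e$ shows that a Noetherian marking makes $\succ$ well-founded on every $\M(Z)$. Likewise a compatible order on $\M(\emptyset)$ gives one on every $\M(Z)$: compare the images under this substitution, and break ties by the length-lexicographic order. A marking with a compatible order is Noetherian.

For a Noetherian marking, $l_\psi(\fu)$ is the $\succ$-greatest monomial of $\psi(\fu)$. This defines an orientation of $S_\Phi(Z)$. Its rewriting system, denoted by $\Pi(Z)$, terminates.

An {\bf occurrence} in a word $w$ is a triple $o=(\psi,\fu,q)$ with $\fu$ proper and $w=q|_{l_\psi(\fu)}$. Put $w_o:=q|_{R_\psi(\fu)}$. The word $l_\psi(\fu)$ occupies an interval $I(o)$ of positions of the string $w$. The subintervals occupied by the entries of $\fu$ are the {\bf slots} of $o$. The other positions of $I(o)$ carry the brackets of $l_\psi$ and form the {\bf frame} of $o$.

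\begin{defn}
A {\bf critical ambiguity} $(w;o,o')$ consists of two distinct occurrences in $w$ such that $I(o)$ and $I(o')$ meet, their union is all of $w$, and neither lies in a slot of the other occurrence. It is {\bf joinable} if $w_o$ and $w_{o'}$ are.

Cut $w$ at both ends of every slot and of every frame position of $o$ and of $o'$. The resulting segments that are not frame positions are the {\bf free pieces}. The ambiguity is {\bf generic} if its free pieces, from left to right, are the first $n$ letters of a fixed sequence of distinct letters $y_1,y_2,\dots$, for some $n\geq0$.
\end{defn}

\subsection{Statement of the criterion and an example}

\begin{theorem}\label{thm:main}
Let $\Phi$ be a system of multilinear OPIs, each in at most $k\leq\infty$ variables, with a Noetherian marking. The following statements are equivalent.
\begin{enumerate}
\item\label{it:gen} Every generic ambiguity is joinable.
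\item\label{it:basis} For every $Z$, the irreducible words form a basis of the free $\Phi$-algebra on $Z$.
\item\label{it:all} $\Pi(Z)$ is convergent for every $Z$.
\item\label{it:one} $\Pi(Z)$ is convergent for one set $Z$ with at least $2k+1$ elements.
\end{enumerate}
If the marking has a compatible monomial order, they are also equivalent to the following.
\begin{enumerate}\setcounter{enumi}{4}
\item\label{it:gs} $\Phi$ is \gs{} on every $Z$, for every compatible monomial order.
\end{enumerate}
If $\Phi$ is finite, then there are finitely many generic ambiguities, and an algorithm decides whether these statements hold.
\end{theorem}

The proof is given in Section~\ref{ss:proof}.

\begin{remark}
The proof of~\cite[Theorem~4.1]{GG} takes the leading monomial of $\phi(\fu)$ to come from one fixed monomial of $\phi$, all other monomials giving smaller words. This is a marking with a compatible order. Condition (G2) says that no critical ambiguity is a proper inclusion, and (G1) makes the remaining ones joinable. So that theorem is a special case of (\ref{it:gen})$\Rightarrow$(\ref{it:gs}).
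\end{remark}

\begin{exam}
For $\alpha,\beta,\gamma\in\bfk$, the OPI
\[
\phi(x,y,z)=\lc x\lc y\rc z\rc-\alpha\lc xyz\rc-\beta x\lc y\rc z-\gamma xyz
\]
is \gs{} if and only if $\gamma=-\alpha\beta$.

Indeed, mark the first monomial in $\phi$ and in its specializations. Every monomial order is compatible. The generic ambiguities are carried by the words
\[
\lc a\lc b\lc c\rc d\rc f\rc\quad\text{and}\quad\lc a\lc b\rc c\lc d\rc f\rc,
\]
where each of $a,b,c,d,f$ is a letter or $1$. Number the bracket pairs by their left brackets, and let $w_J$ be the word that keeps only the pairs in $J$. The first word rewrites to $\alpha w_{13}+\beta w_{23}+\gamma w_3$ and to $\alpha w_{12}+\beta w_{13}+\gamma w_1$. Applying $w_{ij}\to\alpha w_i+\beta w_j+\gamma w_\emptyset$ gives two normal forms with difference $(\alpha\beta+\gamma)(w_3-w_1)$. The second word rewrites to $\alpha w_{13}+\beta w_{23}+\gamma w_3$ and to $\alpha w_{12}+\beta w_{23}+\gamma w_2$. Here $w_{23}$ is irreducible, and the normal forms differ by $(\alpha\beta+\gamma)(w_3-w_2)$. The claim follows from Theorem~\ref{thm:main}. The first word violates (G2) for every monomial order.
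\end{exam}

\subsection{The proof of Theorem~\ref{thm:main}}\label{ss:proof}

\begin{lemma}\label{lem:generic}
Every critical ambiguity is the image of a generic one under a proper substitution. If the two OPIs involved have $k$ and $k'$ variables, then there are at most $k+k'+1$ free pieces.
\end{lemma}

\begin{proof}
Let $(w;o,o')$ be critical. Brackets in a frame are matched within that frame. Consider a matched pair of brackets in neither frame, and let $J$ be the interval that it spans. For each of the two occurrences, either $J$ lies in one of its slots, or both brackets lie outside its interval. In the second case that interval is disjoint from $J$ or contained in $J$. Since $I(o)\cup I(o')$ is all of $w$, we may assume that $J$ lies in a slot of $o$. Then $I(o')\subseteq J$ is excluded by criticality. In the remaining cases no cut lies in the interior of $J$. Hence every free piece has balanced brackets.

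Replace the free pieces by $y_1,\dots,y_n$. Each slot is a union of segments and becomes a word different from $1$. We obtain a generic ambiguity, and substituting the pieces back gives $(w;o,o')$.

For the bound, take a free piece, lying say in a slot of $o$. If it does not begin this slot, then the cut before it comes from $o'$. Its first position is not in the frame of $o'$, so it begins a slot of $o'$ or immediately follows $I(o')$. Thus every free piece begins one of the $k+k'$ slots, or immediately follows $I(o)$ or $I(o')$. One of these two intervals ends at the end of $w$, so $n\leq k+k'+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (\ref{it:basis})$\Rightarrow$(\ref{it:all}) and the equivalence (\ref{it:all})$\Leftrightarrow$(\ref{it:gs}) follow from Section~\ref{sec:back}, and (\ref{it:all})$\Rightarrow$(\ref{it:one}) is trivial. By Lemma~\ref{lem:generic}, the letters of a generic ambiguity can be taken in any set with at least $2k+1$ elements. Rewriting introduces no new letters, so (\ref{it:one})$\Rightarrow$(\ref{it:gen}).

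Assume (\ref{it:gen}). For $w\in\M(Z)$, let $D_w$ be the span of the elements $v-v_o$ with $v\prec w$ and $o$ an occurrence in $v$. We claim that
\begin{equation}\label{eq:claim}
w_o-w_{o'}\in D_w
\end{equation}
for any two occurrences $o=(\psi,\fu,q)$ and $o'=(\psi',\fv,q')$ in $w$. We may assume $o\neq o'$. Write $\psi=l-R$ and $\psi'=l'-R'$.

\smallskip\noindent
{\bf Case I: The intervals are disjoint.} Write $w=p|_{l(\fu),\,l'(\fv)}$, where $p$ is a context with two holes. Then
\[
w_o-w_{o'}=p|_{R(\fu),\,\psi'(\fv)}-p|_{\psi(\fu),\,R'(\fv)}\in D_w.
\]

\smallskip\noindent
{\bf Case II: One interval lies in a slot of the other occurrence.} Say $I(o')$ lies in the $i$-th slot of $o$, so that $u_i=p|_{l'(\fv)}$. Write $R'=\sum_jc_jm_j$ with monomials $m_j$, and let $\fu^j$ be $\fu$ with $u_i$ replaced by $p|_{m_j(\fv)}$. By multilinearity $w_{o'}=\sum_jc_j\,q|_{l(\fu^j)}$. Hence
\[
w_o-w_{o'}=\Big(q|_{R(\fu)}-\sum_jc_j\,q|_{R(\fu^j)}\Big)-\sum_jc_j\,q|_{\psi(\fu^j)}.
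\]
For each monomial $m$ of $R$, the word $q|_{m(\fu)}\prec w$ contains $u_i$ in the place of $x_i$, and rewriting there gives $\sum_jc_j\,q|_{m(\fu^j)}$. So the expression in parentheses lies in $D_w$. Next,
\[
q|_{m(\fu^j)}\prec q|_{m(\fu)}\preceq w
\]
for every monomial $m$ of $\psi$. Whether or not $\fu^j$ is proper, $q|_{\psi(\fu^j)}$ is zero or a multiple of some $v-v_{o''}$, with $v$ one of its monomials. So it lies in $D_w$ too.

\smallskip\noindent
{\bf Case III: All other positions.} The union of two balanced intervals that meet is balanced. So $I(o)\cup I(o')$ is a subword carrying a critical ambiguity. By Lemma~\ref{lem:generic}, $(w;o,o')$ arises from a generic ambiguity $(g;o_1,o_2)$ by applying a proper substitution and a context. The elements $g_{o_1}$ and $g_{o_2}$ are joinable, and all words rewritten in joining them are $\prec g$. Thus $g_{o_1}-g_{o_2}\in D_g$. The substitution and the context preserve occurrences and $\succ$, so they map $D_g$ into $D_w$. This proves Eq.~\eqref{eq:claim}.

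\smallskip
Define a linear map $N$ by recursion on $\succ$. Put $N(w)=w$ if $w$ is irreducible, and otherwise $N(w)=N(w_o)$ for one chosen occurrence $o$. By induction, $N(w)=N(w_{o'})$ for every occurrence $o'$: the induction hypothesis gives $N(D_w)=0$, and Eq.~\eqref{eq:claim} applies. So $N$ vanishes on $\Id(S_\Phi(Z))$ and fixes the irreducible words, which are therefore independent modulo the ideal. They span the quotient by termination. This proves (\ref{it:basis}).

Finally let $\Phi$ be finite. The word of a generic ambiguity consists of two frames and at most $2k+1$ letters, with $k$ finite. So the generic ambiguities can be listed. For each, compute one normal form of $w_o$ and one of $w_{o'}$. If they always agree, then (\ref{it:gen}) holds. Otherwise (\ref{it:all}) fails.
\end{proof}

\section{A criterion without a given monomial order}
\label{sec:local}

In this section $\Phi$ is a finite system of regular OPIs, and no marking is given. By regularity, a word $w$ is a monomial of only finitely many elements of $T_\Phi(Z)$. These can be listed, and they involve only the generators that occur in $w$.

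Let $Z_n=\{z_1,\dots,z_n\}$, and let $W_n$ be the set of words on $Z_n$ of length at most $n$. Let $T_n$ be the finite set of elements of $T_\Phi(Z_n)$ having a monomial in $W_n$. Let $W_n^+$ consist of $W_n$ and all monomials of elements of $T_n$.

\begin{defn}
The system $\Phi$ {\bf passes the $n$-th test} if the finite set $W_n^+$ has a linear order with the following properties.
\begin{itemize}
\item[(L1)] We have $z_1<\dots<z_n$, $1\leq u$, $u<\lc u\rc$, and $u<v\Rightarrow q|_u<q|_v$, whenever the words involved lie in $W_n^+$.
\item[(L2)] For every nonzero $f\in\bfk T_n\cap\bfk W_n$ there is $g\in T_n$ with $\overline f=\overline g$.
\end{itemize}
\end{defn}

Each test is a finite computation, since (L2) is checked by Gaussian elimination.

\begin{theorem}\label{thm:local}
A finite system of regular OPIs is \gs{} if and only if it passes the $n$-th test for every $n\geq1$. In particular, the \gs{} property of such systems is $\Pi^0_1$.
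\end{theorem}

\begin{proof}
Suppose that $\Phi$ is \gs{} on $Z_n$ for some order. After permuting the generators, the restriction of this order to $W_n^+$ satisfies (L1) and (L2).

Conversely, choose an order $<_n$ for each test. Let $Z$ be a set and well-order it. The pairs $(Y,n)$ with $Y\subseteq Z$ finite and $n\geq\max(1,|Y|)$ form a directed set. Choose an ultrafilter on it containing, for each pair, the set of all larger pairs. For each pair let $\iota$ be the increasing map of $Y$ onto an initial segment of $Z_n$. For $u,v\in\M(Z)$, put $u<v$ if $\iota(u)<_n\iota(v)$ for almost all pairs. This is a linear order. It extends the well-order of $Z$ and satisfies the other conditions of (L1) for all words.

We check that it is a well-order, by the argument of~\cite{De}. Regard a prime $\lc u\rc$ as a planar rooted tree whose subtrees at the root are the primes of $u$. Label a generator by itself and a bracket pair by an extra symbol incomparable with the generators. Kruskal's theorem~\cite{Kr} says that, in any infinite sequence of finite trees with labels in a well-quasi-order, some tree embeds homeomorphically in a later one. By induction on trees and (L1), a prime that embeds in another is less than or equal to it. Applying this to $\lc u_1\rc,\lc u_2\rc,\dots$ rules out an infinite chain $u_1>u_2>\cdots$. So $\leq$ is a monomial order.

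Let $0\neq f\in\Id(S_\Phi(Z))$. For almost all pairs, $\iota(f)$ lies in $\bfk T_n\cap\bfk W_n$ and has leading monomial $\iota(\overline f)$. By (L2) and regularity, this is the leading monomial of $\iota(g)$ for one of the finitely many $g\in T_\Phi(Z)$ having $\overline f$ as a monomial. A single $g$ serves for almost all pairs, and then $\overline g=\overline f$. Hence $\Phi$ is \gs{} on $Z$.
\end{proof}

\section{Undecidability of the \gs{} property}
\label{sec:undec}

We now show that the sequence of tests in Theorem~\ref{thm:local} cannot be replaced by an algorithm.

\subsection{Statement of the theorem and consequences}
A {\bf counter machine} has finitely many states, finitely many counters with values in $\mathbb N$, and finitely many instructions $(t,\op,t')$, where $t$ and $t'$ are states. The operation $\op$ is $\mathrm{inc}_j$ (add $1$ to counter $j$), $\mathrm{dec}_j$ (subtract $1$, applicable if the counter is positive), or $\mathrm{zero}_j$ (do nothing, applicable if the counter is $0$). A {\bf configuration} is a state together with values of the counters. A {\bf cycle} is a nonempty computation from some configuration to itself.

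\begin{theorem}\label{thm:undec}
Let $M$ be a two-counter machine with at least one instruction, in which every instruction changes the state. One can compute from $M$ a multilinear OPI $\phi_M$ with coefficients $\pm1$, and a marking of it, with the following properties.
\begin{enumerate}
\item\label{it:u1} The marking is Noetherian and has no critical ambiguity. Hence $\phi_M$ is convergent.
\item\label{it:u2} If $M$ has no cycle, then the marking has a compatible monomial order. Hence $\phi_M$ is \gs.
\item\label{it:u3} If $M$ has a cycle, then no finite system of OPIs equivalent to $\phi_M$ is \gs.
\end{enumerate}
\end{theorem}

The undecidability of the existence of cycles is due to Blondel, Cassaigne and Nichitiu~\cite{BCN}. We include a proof of the form that we need.

\begin{lemma}\label{lem:cycle}
For machines as in Theorem~\ref{thm:undec}, having no cycle is $\Pi^0_1$-hard.
\end{lemma}

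\begin{proof}
It is $\Pi^0_1$-hard to tell whether a deterministic two-counter machine $M_0$, started in its initial state $t_0$ with empty counters, never reaches its final state~\cite{Mi}. We build a machine $M$ whose \emph{main} states are the states of $M_0$. They are entered only through a zero test of the second counter.

From $(t,N,0)$, with $t$ main and not final, $M$ stops if $N=0$. Otherwise it performs one step of $M_0$ on the exponents of $2$ and $3$ in $N$, and multiplies $N$ by $5$. From the final state it empties the first counter and goes to $(t_0,1,0)$. The usual routines~\cite{Mi} for multiplying, dividing and testing divisibility by a constant consist of successive loops, each of which lowers a fixed counter at every pass. So from any configuration, $M$ stops or reaches a main state.

A cycle therefore meets a main state. It also meets the final state, since otherwise the exponent of $5$ would grow forever. So it contains a computation from $(t_0,1,0)$ to the final state, and $M_0$ halts. Conversely, if $M_0$ halts then $M$ has a cycle. Finally, add to the states a bit that every instruction flips. This does not affect the existence of a cycle.
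\end{proof}

Theorems~\ref{thm:local} and~\ref{thm:undec} and Lemma~\ref{lem:cycle} give the following.

\begin{coro}\label{co:undec}
\leavevmode
\begin{enumerate}
\item Over every field, no algorithm decides whether a convergent multilinear OPI with coefficients $\pm1$ is \gs, or whether it is equivalent to a finite \gs{} system.
\item Over a computable field, the \gs{} property is $\Pi^0_1$-complete, both for single multilinear OPIs and for finite systems of regular OPIs.
\item Over every field, there is a convergent multilinear OPI that is not equivalent to any finite \gs{} system.
\end{enumerate}
\end{coro}

\begin{remark}
In~\cite{GG}, a system is called potentially \gs{} if it becomes \gs{} after adding OPIs that do not change the ideal. If infinitely many OPIs in infinitely many variables may be added, every system has this property: take $\Phi'=\Id(S_\Phi(X))$, for which $S_{\Phi'}(Z)=\Id(S_\Phi(Z))\setminus\{0\}$. If only finitely many may be added, Theorem~\ref{thm:undec} shows that the property is undecidable and does not follow from convergence.
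\end{remark}

\subsection{The construction}
A prime $\lc w\rc$ is {\bf special} if $w\neq1$ and the first prime of $w$ is not $e$. A word in the variables is {\bf plain} if it contains no special prime. A {\bf template} is a multilinear word
\[
U(\fx)=\big\lc\,\lc ea_1\rc\cdots\lc ea_n\rc\,\big\rc\qquad(n\geq1,\ a_1,\dots,a_n\text{ plain}).
\]

\begin{lemma}\label{lem:template}
Every instance $U(\fu)$ of a template is special, and every special prime properly inside it lies within one of the substituted words. Consequently, if a special prime properly inside a prime $L$ is replaced by another special prime, the result is an instance of $U$ if and only if $L$ is.
\end{lemma}

\begin{proof}
The outer bracket pair encloses a word whose first prime is not $e$. Every other bracket pair of $U$ encloses $1$ or a word beginning with $e$, and this remains true after substitution. The replacement therefore takes place within a substituted word, and the argument applies in both directions.
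\end{proof}

\begin{remark}
Templates also show that multilinearity is needed in Theorem~\ref{thm:main}. Put $G_i(x,y)=\lc\lc e^i\rc\lc ex\rc\lc ey\rc\rc$ and $\phi=G_3(x,x)-G_2(x,x)-G_1(x,x)$. The first monomial leads in every monomial order, and two of its instances overlap only within a substituted word. Let $v_i=G_i(1,1)$. Rewriting $G_3(v_3,v_3)$ from the inside gives a normal form containing $G_3(v_1,v_2)$, while rewriting from the outside does not. So $\phi$ is not \gs.
\end{remark}

Number the states of $M$ as $2,3,\dots,p-3$, where $p\geq6$. Define the plain words
\begin{gather*}
K_t(x,y):=e^{p(p-t)}\,\big\lc e^t\,\lc e\lc ex\rc\rc\,\lc e^2\lc ey\rc\rc\big\rc,\\
\lambda:=\lc e\lc e\rc\rc\,e^{p^3-(p+1)^2},\qquad\rho:=e^{p^3}.
\end{gather*}
To an instruction $(t,\op,t')$ we attach two words $l$ and $r$:
\[
\begin{array}{c|c|c}
\op&l&r\\ \hline
\mathrm{inc}_1&\lambda K_t(x,y)&K_{t'}(ex,y)\\
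\mathrm{dec}_1&K_t(ex,y)&\lambda K_{t'}(x,y)\\
\mathrm{zero}_1&K_t(1,y)&K_{t'}(1,y)\\
\mathrm{inc}_2&K_t(x,y)\rho&K_{t'}(x,ey)\\
\mathrm{dec}_2&K_t(x,ey)&K_{t'}(x,y)\rho\\
\mathrm{zero}_2&K_t(x,1)&K_{t'}(x,1)
\end{array}
\]
List these pairs as $(l_1,r_1),\dots,(l_n,r_n)$, written in disjoint sets of variables, and let $\fx$ be the tuple of all the variables. Put
\[
U_0(\fx):=\big\lc\,\lc el_1\rc\cdots\lc el_n\rc\,\big\rc.
\]
For $1\leq i\leq n$, let $U_i(\fx)$ be the template obtained from $U_0(\fx)$ by replacing $l_i$ by $r_i$. With a second tuple $\fx'$ of variables, define
\begin{equation}\label{eq:phi}
\phi_M(\fx,\fx'):=\Big(U_0(\fx)-\sum_{i=1}^nU_i(\fx)\Big)\sum_{j=1}^nU_j(\fx').
\end{equation}
We mark $U_0(\fx)U_n(\fx')$, and its image in each specialization of $\phi_M$.

In an instance of $l_i$ or $r_i$, the last prime different from $e$ determines the state and both arguments of $K$. Since $t\neq t'$, we get
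\begin{equation}\label{eq:decode}
U_i(\fu)=U_j(\fv)\ \Longrightarrow\ i=j\text{ and }\fu=\fv.
\end{equation}

\subsection{The proof of Theorem~\ref{thm:undec}}
In parts (\ref{it:u1}) and (\ref{it:u2}), the second sentence follows from the first by Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:undec}(\ref{it:u1})]
Give weight $2$ to the instances of $U_0$, weight $1$ to those of $U_n$, and weight $0$ to all other primes. Let $\mu(w)$ be the total weight of the primes at all positions and depths of $w$. A generating step of $\succ$ replaces $U_0(\fu)U_n(\fu')$ by $U_i(\fu)U_j(\fu')$, where $j\geq1$ and $(i,j)\neq(0,n)$. The weight of these two primes drops from $3$ to at most $2$. By Lemma~\ref{lem:template} and multilinearity, the total weight inside them is unchanged, and so are the weights of the primes that contain them. So $\mu$ decreases, and the marking is Noetherian.

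By Eq.~\eqref{eq:decode}, two occurrences with the same interval coincide. They cannot overlap partially, since an instance of $U_n$ is never an instance of $U_0$. Suppose that $I(o')$ lies properly inside $I(o)$. By Lemma~\ref{lem:template}, each of the two adjacent primes of $o'$ lies in a slot of $o$. Every variable of $U_0$ and $U_n$ is followed by a right bracket, so they lie in the same slot. Hence no ambiguity is critical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}(\ref{it:u2})]
We construct an order of generalized Knuth-Bendix type (compare~\cite{De}) on $\M(\emptyset)$. As $M$ has no cycle, reachability is a partial order on the countable set of configurations. Extend it to a linear order and embed that in $\mathbb Q$. This gives a function $\theta(t,i,j)\in\mathbb Q$ that decreases strictly at every step of $M$.

Define $\eta:\mathbb Z^2\to\mathbb Q$ by
\[
\eta\big(t+2+5p+p^2(i+j+2),\ i+1\big):=\theta(t,i,j)
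\]
for each configuration $(t,i,j)$, and by $\eta:=0$ elsewhere. This is well defined because $4\leq t+2\leq p-1$. Order the group $G=\mathbb Z\times\mathbb Z\times\mathbb Q$ lexicographically, and define $\Gamma:G\to G$ by
\[
\Gamma(a,b,c):=\begin{cases}
(pa+1,\ 0,\ 0)&\text{if }a\equiv0,1,3\pmod p,\\
(pa+1,\ (a-2)/p,\ 0)&\text{if }a\equiv2\pmod p,\\
(pa+1,\ b,\ \eta(a,b))&\text{otherwise.}
\end{cases}
\]
The map $\Gamma$ is weakly increasing and does not depend on $c$. Define $\val:\M(\emptyset)\to G$ by
\[
\val(1)=0,\qquad\val(uv)=\val(u)+\val(v),\qquad\val(\lc u\rc)=\Gamma(\val(u)).
\]
Let $\omega(u)$ be the first coordinate of $\val(u)$. It is at least the number of bracket pairs of $u$, so $\omega$ takes each value only finitely often.

For distinct words $u=\lc u_1\rc\cdots\lc u_a\rc$ and $v=\lc v_1\rc\cdots\lc v_b\rc$, put $u<v$ if
\begin{itemize}
\item $\val(u)<\val(v)$, or
\item $\val(u)=\val(v)$ and $u_i<v_i$ at the first index $i$ with $u_i\neq v_i$.
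\end{itemize}
Such an index exists when the values agree, since a proper prefix has smaller $\omega$. By induction on $\omega$, this defines a linear order. Every word has finitely many predecessors. Multiplication on either side preserves the order. If $u<v$, then $\val(\lc u\rc)\leq\val(\lc v\rc)$, and one of the two clauses gives $\lc u\rc<\lc v\rc$. So we have a monomial order.

Let $u,v$ be any words, and put $i=\omega(u)$ and $j=\omega(v)$. From $\val(e)=(1,0,0)$ we compute
\begin{align*}
\val(\lc e\lc eu\rc\rc)&=(p^2(i+1)+2p+1,\ i+1,\ 0),\\
\val(\lc e^2\lc ev\rc\rc)&=(p^2(j+1)+3p+1,\ 0,\ 0),\\
\val(K_t(u,v))&=(p^3(i+j+2)+6p^2+2p+1,\ i+1,\ \theta(t,i,j)).
\end{align*}
Also $\val(\lambda)=(p^3,1,0)$ and $\val(\rho)=(p^3,0,0)$. Hence, in each row of the table and under every substitution, the values of $l$ and $r$ agree in the first two coordinates. Their third coordinates are the values of $\theta$ before and after a step of $M$. So for all $i$ and $\fu$,
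\[
l_i(\fu)>r_i(\fu)\quad\text{and}\quad\val(\lc e\,l_i(\fu)\rc)=\val(\lc e\,r_i(\fu)\rc).
\]
The lexicographic clause now gives
\[
U_0(\fu)>U_n(\fu)>U_{n-1}(\fu)>\dots>U_1(\fu).
\]
Thus the marked monomial of Eq.~\eqref{eq:phi} exceeds all the others under every substitution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}(\ref{it:u3})]
Let $\Psi$ be a finite system equivalent to $\phi=\phi_M$. Let $Z$ be infinite, and suppose that $\Psi$ is \gs{} on $Z$ for a monomial order $\leq$.

\smallskip\noindent
{\bf Step 1: A uniform bound.} For $\psi\in\Psi$ and distinct generators $z_1,\dots,z_k$, the element $\psi(z_1,\dots,z_k)$ is a finite linear combination of elements of $T_\phi(Z)$. Substitutions and contexts do not increase the number of terms needed. So there is $b\geq1$ such that every element of $T_\Psi(Z)$ is a combination of at most $b$ elements of $T_\phi(Z)$.

\smallskip\noindent
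{\bf Step 2: A reversed inequality.} Let $c$ bound the counters along a cycle of $M$. Attach to each configuration $(t,i,j)$ of the cycle the word
\[
\lambda^{c-i}K_t(e^i,e^j)\rho^{c-j}.
\]
Each step replaces a subword $l_h(\fu)$ by $r_h(\fu)$, where $\fu$ consists of powers of $e$. These words cannot decrease all the way round the cycle. So $r_h(\fu)>l_h(\fu)$ for some $h$ and some tuple $\fu$ of powers of $e$. Put $P_i:=U_i(\fu)$. Then $P_h>P_0$, so the largest word $P_j$ among $P_0,\dots,P_n$ has $j\geq1$.

\smallskip\noindent
{\bf Step 3: A one-relator algebra.} The distinct primes $P_0,\dots,P_n$ generate a free associative algebra $F$, which we grade by the number of primes. Put
\[
V:=P_1+\dots+P_n,\qquad f:=\phi(\fu,\fu)=(P_0-V)V,
\]
and let $J$ be the ideal of $F$ generated by $f$. Consider the automorphism of $F$ that sends $P_j$ to $V$ and fixes the other generators. It preserves leading monomials, and it maps the ideal of $P_0P_j-P_jP_j$ onto $J$. Hence the leading monomials of $J$ are the words that are not least in their class under the congruence generated by $P_0P_j\sim P_jP_j$.

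For $a\geq0$, the class of $P_jP_0^a$ is a singleton. The class of $P_0^aP_j$ consists of all words of degree $a+1$ in $P_0,P_j$ that end in $P_j$, and $P_0^aP_j$ is its least element. So
\[
w:=P_jP_0^bP_j
\]
is a leading monomial of $J$, while no proper prefix or suffix of $w$ is one.

\smallskip\noindent
{\bf Step 4: The contradiction.} Since $J\subseteq\Id(S_\Psi(Z))$, the word $w$ is the leading monomial of an element of $T_\Psi(Z)$. Discard the monomials of this element that are not words of degree $b+2$ in $F$, and call the result $g$. Then $\overline g=w$.

By Lemma~\ref{lem:template}, no $P_i$ properly contains a special prime. Together with Eq.~\eqref{eq:decode}, this shows that an element of $T_\phi(Z)$ with a monomial in $F$ has the form $\alpha f\beta$, where $\alpha$ and $\beta$ are words of $F$. By Step~1, $g$ is a combination of at most $b$ such elements of degree $b+2$. Choose $d\in\{1,\dots,b+1\}$ such that in none of them the factor $f$ occupies the positions $d$ and $d+1$.

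Let $\pi:F\to F$ be reduction to normal form modulo $J$. It kills $J$, fixes the words that are not leading monomials of $J$, and sends every other word to a combination of smaller words. On degree $b+2$, define a linear map by $\pi_d(v_1v_2)=\pi(v_1)\pi(v_2)$, where $v_1$ has degree $d$. The choice of $d$ gives $\pi_d(g)=0$. But $\pi_d(w)=w$ by Step~3, and $\pi_d$ sends words below $w$ to combinations of words below $w$. So $\pi_d(g)\neq0$, a contradiction.
\end{proof}

\section{The complexity of convergence}
\label{sec:conv}

We turn to the formulation of Rota's Classification Problem by rewriting systems. A $\Sigma^1_1$-complete set is not arithmetical, so the next theorem shows that Theorem~\ref{thm:local} has no analogue for convergence.

\begin{theorem}\label{thm:conv}
Over a computable field, convergence of finite systems of regular OPIs is $\Sigma^1_1$-complete. Over every field, it is $\Sigma^1_1$-hard for finite multilinear systems with coefficients $\pm1$.
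\end{theorem}

\subsection{The upper bound}
By regularity, an orientation of $S_\Phi(Z)$ is convergent if and only if its restriction to $S_\Phi(Y)$ is convergent for every finite $Y\subseteq Z$. Call a sequence of orientations $O_n$ of $S_\Phi(Z_n)$ {\bf coherent} if every increasing injection $Z_m\to Z_n$ carries $O_m$ to a restriction of $O_n$. We claim that $\Phi$ is convergent if and only if it has a coherent sequence of convergent orientations.

Such a sequence gives a convergent orientation over every linearly ordered set. For the converse we use the following consequence of the Erd\H os-Rado theorem~\cite[Lemma~7.2.12]{TZ}. There is a cardinal $\kappa$ such that, for any sequence of length $\kappa$ in a structure with a countable language, some elementary extension contains an infinite indiscernible sequence whose increasing finite tuples have the types of increasing tuples of the given sequence. Take a convergent orientation over $Z=\kappa$. Encode it as a structure on $\kappa$, with one $n$-ary relation for each pair consisting of an element of $S_\Phi(Z_n)$ and one of its monomials. The types of the indiscernible sequence give the required $O_n$.

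Each of these rewriting systems is finitely branching. By K\"onig's lemma, its termination, and hence its convergence, is an arithmetical property of $O_n$. So convergence of $\Phi$ is $\Sigma^1_1$.

\subsection{The lower bound}
An {\bf oracle machine} is a counter machine with instructions $(t,\op,t_0,t_1)$, at most one of which applies to any configuration. Given $A:\mathbb N\to\{0,1\}$, such an instruction performs $\op$ and moves to the state $t_{A(n_1)}$, where $n_1$ is the value of the first counter before the step. The machine is {\bf $A$-mortal} if its computation from every configuration is finite.

\begin{lemma}\label{lem:mortal}
It is $\Sigma^1_1$-hard to tell whether an oracle machine is $A$-mortal for some $A$.
\end{lemma}

\begin{proof}
The existence of an infinite branch in a primitive recursive tree $\mathcal T\subseteq\mathbb N^{<\mathbb N}$ is $\Sigma^1_1$-hard~\cite{Rog}. Call $m$ \emph{good} for $A$ if the string $A(0)\cdots A(m-1)$ equals $0^{a_1}1\cdots0^{a_h}1$ with $(a_1,\dots,a_h)\in\mathcal T$. The tree has an infinite branch if and only if some $A$ has infinitely many good $m$.

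Let the machine repeat the following round: clear all counters except the one holding $m$, test whether $m$ is good, stop if it is, and otherwise increase $m$. The test is primitive recursive in $A$, so a round can be programmed with bounded loops~\cite{MR}. Each loop is controlled by a counter that is lowered once per pass and is not touched by the body of the loop. By induction on nesting, a round ends even if it is entered at an arbitrary instruction with arbitrary counters. All later rounds run correctly, starting from some value of $m$, and every starting value occurs. So the machine is $A$-mortal exactly when infinitely many $m$ are good.
\end{proof}

Fix an oracle machine with $r$ counters. We use templates of the form $\lc\lc e^g\rc\lc ex_1\rc\cdots\lc ex_a\rc\rc$, with a different $g\geq1$ for each, and call them {\bf symbols}. We need unary symbols $C,B_0,B_1$, an $r$-ary symbol $H_t$ for each state $t$, and an $r$-ary symbol $E_{\iota,\beta}$ for each instruction $\iota$ and each $\beta\in\{0,1\}$. Put
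\[
H_t^\beta(x_1,\dots,x_r):=H_t(B_\beta(x_1),x_2,\dots,x_r).
\]
For an operation on counter $j$, let $\fx^-$ and $\fx^+$ agree with $(x_1,\dots,x_r)$ outside the $j$-th entry. Their $j$-th entries are $x_j$ and $ex_j$ for $\mathrm{inc}_j$, are $ex_j$ and $x_j$ for $\mathrm{dec}_j$, and are both $1$ for $\mathrm{zero}_j$. Let $\Phi$ consist of the multilinear OPIs
\begin{gather}
C(x),\qquad E_{\iota,\beta}(x_1,\dots,x_r),\qquad B_0(x)-B_1(x),\notag\\
H_t^\beta(\fx^-)-C\big(H^0_{t_\beta}(\fx^+)\big)-E_{\iota,\beta}(\fx^-),\label{eq:step}
\end{gather}
for all instructions $\iota=(t,\op,t_0,t_1)$ and all $\beta$. With Lemma~\ref{lem:mortal}, the next lemma completes the proof of Theorem~\ref{thm:conv}.

\begin{lemma}
The system $\Phi$ is convergent if and only if the machine is $A$-mortal for some $A$.
\end{lemma}

\begin{proof}
($\Rightarrow$) Take a convergent orientation over $Z=\emptyset$. Define $A(n)=\beta$ if the rule from $B_0(e^n)-B_1(e^n)$ has right side $B_\beta(e^n)$. For a configuration $c=(t,n_1,\dots,n_r)$, put
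\[
w_c:=H_t^{A(n_1)}(e^{n_1},\dots,e^{n_r}).
\]
A step from $c$ to $c'$ gives an instance $s_c=w_c-C(v_c)-E_c$ of~\eqref{eq:step}, where $E_c$ is an instance of an $E$-symbol and $v_c$ rewrites to $w_{c'}$ in at most one step.

The only special primes in $w_c$ are $w_c$ and $B_{A(n_1)}(e^{n_1})$, and only one instruction applies to $c$. So if $s_c$ is not oriented at $w_c$, then $w_c$ is irreducible. The selected monomial of $s_c$ then rewrites both to $0$ and to $w_c$, against confluence. Hence $w_c$ rewrites to $C(w_{c'})+E_c$. An infinite computation $c_0,c_1,\dots$ would give an infinite rewriting sequence through the elements
\[
C^m(w_{c_m})+\sum_{i<m}C^i(E_{c_i}),
\]
where the powers denote iteration of $C$. So the machine is $A$-mortal.

($\Leftarrow$) Let $Z$ be any set. Let $\nu(u)$ be the largest $i$ such that the word $u$ begins with $e^i$, and apply $\nu$ to tuples entrywise. Call $B_\beta(u)$ \emph{wrong} if $\beta\neq A(\nu(u))$. Orient $B_0(u)-B_1(u)$ at its wrong monomial. Consider an instance of~\eqref{eq:step} with first monomial $H_t^\beta(\fu)$. Orient it at $E_{\iota,\beta}(\fu)$ if $B_\beta(u_1)$ is wrong, and at $H_t^\beta(\fu)$ otherwise.

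We first prove termination. Let $h(c)$ be the length of the computation from $c$. Give weights to primes as follows.
\begin{itemize}
\item A wrong $B_\beta(u)$ has weight $1$.
\item $H_t^\beta(\fu)$ has weight $2h(t,\nu(\fu))$.
\item If $B_\beta(u_1)$ is wrong, $E_{\iota,\beta}(\fu)$ has weight $2+2\max h(c)$, taken over the configurations $c$ whose counters are at most $1+\max_j\nu(u_j)$.
\item All other primes have weight $0$.
\end{itemize}
Let $\mu(w)$ be the total weight at all positions and depths of $w$. Each rule replaces a special prime by a combination of special primes. It turns $B_\beta(u)$ into $B_{1-\beta}(u)$, and never turns another prime into an instance of $B_0$ or $B_1$. By Lemma~\ref{lem:template}, the enclosing primes keep their forms and the values of $\nu$ on their arguments, and hence their weights. The total weight within the substituted words is unchanged by multilinearity.

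It remains to compare the symbols displayed in the rule. Correcting a wrong prime lowers $\mu$ by $1$. A rule at $H_t^\beta(\fu)$ corresponds to a step from $c=(t,\nu(\fu))$. It replaces the weight $2h(c)$ by at most $2(h(c)-1)+1$. A rule at $E_{\iota,\beta}(\fu)$ from~\eqref{eq:step} replaces $2+2\max h$ by at most $1+2\max h$. The remaining rules have right side $0$. So rewriting terminates.

For confluence, call a word \emph{dead} if it contains an instance of $C$, of an $E$-symbol, or of the first monomial of one of the OPIs~\eqref{eq:step}. Define a linear map $N$ by sending dead words to $0$ and correcting all wrong primes in the other words. Both values of $\beta$ occur in~\eqref{eq:step}. So by Lemma~\ref{lem:template}, exchanging $B_0(u)$ and $B_1(u)$ at one place affects neither deadness nor the corrected word. The elements of $T_\Phi(Z)$ coming from the other OPIs have only dead monomials. Hence $N$ vanishes on the ideal.

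An irreducible word has no wrong prime. It is not dead, since an instance of~\eqref{eq:step} whose $B_\beta(u_1)$ is not wrong is oriented at its first monomial. So $N$ fixes the irreducible words. They are therefore independent modulo the ideal, and the system is confluent.
\end{proof}

\end{document}
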